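# Symmetric powers and semiorthogonal decompositions for quiver moduli

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every tensor power of the universal representation on a smooth projective quiver moduli space generates an admissible subcategory, and we determine its complement. In dimension $n$, the $i$th power and a twist of the dual of the $(n-1-i)$th power give a semiorthogonal decomposition of the whole derived category. No ample stability is needed. The components are localizations of symmetric powers of the derived category of the quiver, and their Hochschild cohomology consists of the polyvector fields of bounded degree. We determine exactly which symmetric powers embed. The method also applies to moduli of sheaves on rational surfaces, where it embeds Hilbert schemes of points.

## 1 Introduction

The derived category of a fine moduli space often contains a copy of the category whose objects it parametrizes. For quiver moduli this is a theorem of Belmans–Brecan–Franzen–Reineke [BBFR, Theorem D], who also use the universal representation to compute vector fields. In this paper we describe the rest of the derived category, and the polyvector fields of all degrees, using tensor powers of the universal representation.

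We work over an algebraically closed field $\mathbf k$ of characteristic zero. Let $Q$ be an acyclic quiver, $\mathbf d$ an indivisible dimension vector, and $\theta$ a stability parameter for which semistable representations of dimension vector $\mathbf d$ are stable. Let $X$ be the moduli space, assumed to have dimension $n\geq1$, and let $\mathcal U=\bigoplus_{v\in Q_0}\mathcal U_v$ be a universal representation.

The wreath product $\Gamma_i=(\mathbf kQ)^{\otimes i}\rtimes\mathfrak S_i$ acts on $\mathcal U^{\otimes i}$. The derived category of right $\Gamma_i$-modules is the $i$th symmetric power of that of $\mathbf kQ$, and we have the functor
$$\Phi_i\colon \mathbf D^{\mathrm b}(\Gamma_i)\to\mathbf D^{\mathrm b}(X),\qquad N\mapsto N\otimes^{\mathbf L}_{\Gamma_i}\mathcal U^{\otimes i}.$$
Using the Euler form we define the line bundle
$$\mathcal L=\bigotimes_{v\in Q_0}(\det\mathcal U_v)^{-\langle\mathbf e_v,\mathbf d\rangle}.\tag{1}$$
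Writing $\langle E\rangle$ for the thick subcategory generated by $E$, we set
$$\mathcal A_i=\langle\mathcal U^{\otimes i}\rangle,\qquad \mathcal B_j=\langle(\mathcal U^\vee)^{\otimes j}\otimes\mathcal L\rangle\simeq\mathcal A_j^{\mathrm{op}}.$$
Our main result is the following.

**Theorem A.** *Let $X$ be as above, or more generally as in Assumption 2.1.*

1. *For all $i,j\geq0$ with $i+j=n-1$ there is a semiorthogonal decomposition*
$$\mathbf D^{\mathrm b}(X)=\langle\mathcal B_j,\mathcal A_i\rangle.\tag{2}$$
*For $i\geq n$ we have $\mathcal A_i=\mathbf D^{\mathrm b}(X)$.*
2. *For all $i\geq0$ the right adjoint $\Phi_i^{\mathrm R}$ is fully faithful on $\mathcal A_i$, and*
$$\mathbf D^{\mathrm b}(\Gamma_i)=\langle\Phi_i^{\mathrm R}(\mathcal A_i),\ker\Phi_i\rangle.\tag{3}$$
*In particular $\Phi_i$ induces an equivalence $\mathbf D^{\mathrm b}(\Gamma_i)/\ker\Phi_i\simeq\mathcal A_i$.*

The kernel of $\Phi_i$ consists of the $N$ such that $N\otimes^{\mathbf L}_{\Gamma_i}M^{\otimes i}=0$ for every stable representation $M$ of dimension vector $\mathbf d$. Thus both components of (2) are described in terms of the quiver.

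For $X=\mathbb P^n$ the decomposition (2) is Beilinson's collection, cut into two parts. For $i=1$ it identifies the complement of the embedding in [BBFR]. Petrella [Pe] has obtained partial decompositions using several twists of that embedding.

**Polyvector fields.** The first application of Theorem A is that the subcategories $\mathcal A_i$ realize the truncations of the Hochschild–Kostant–Rosenberg decompositions.

**Theorem B.** *In the setting of Theorem A, we have for all $i\geq0$*
$$\operatorname{HH}^k(\mathcal A_i)\cong\bigoplus_{p\leq i}\operatorname H^{k-p}\Big(X,\bigwedge\nolimits^p\mathrm T_X\Big),\qquad \operatorname{HH}_\bullet(\mathcal A_i)=\operatorname{HH}_0(\mathcal A_i)\cong\bigoplus_{p\leq i}\operatorname H^p(X,\Omega_X^p).$$

So (2) is a categorical form of Poincaré duality: the complement of the part of degree at most $i$ is dual to the part of degree at most $n-1-i$. If some $d_v$ equals 1, we obtain a decomposition with one component for each even Betti number (Corollary 4.2).

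For $i=1$ we get $\operatorname H^0(X,\mathrm T_X)\cong\operatorname{HH}^1(\mathcal A_1)$. This is the description of vector fields from [BBFR, Theorem B], in a form which survives the failure of ample stability.

**Admissible embeddings.** The second application concerns the case where $\Phi_i$ has no kernel. Let $c$ be the codimension of the unstable locus in the representation space, so that ample stability means $c\geq2$.

**Theorem C.** *Let $X$ be a quiver moduli space as above, and let $i\geq1$.*

1. *If $i<c$, then $\mathcal U^{\otimes i}$ has no higher self-extensions, and $\operatorname H^{\geq1}(X,\bigwedge^i\mathrm T_X)=0$.*
2. *The functor $\Phi_i$ is fully faithful if and only if $i<c$ and $i\leq d_v$ for all $v\in Q_0$.*
3. *If $\Phi_i$ is fully faithful, then $\operatorname H^0(X,\bigwedge^p\mathrm T_X)\cong\operatorname{HH}^p(\Gamma_i)$ for all $p\leq i$.*

For $i=1$ the vanishing, the embedding and the vector fields are obtained in [BBFPR, BBFR] under strong ample stability. Belmans–Petrella [BP] weakened this to ample stability. These works use Teleman quantization, which we will not need.

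There is a parallel with vector bundles on curves. In rank 2 and for fixed odd determinant, the derived category of the moduli space decomposes into symmetric powers of the curve [TT, Te], and some symmetric powers are known to embed in higher rank [LM]. It is noted in [Pe, §1] that the counterpart for quivers was unclear. Theorems A and C provide one.

They also suggest the counterpart for surfaces. Let $S$ be a smooth projective rational surface, and $H$ an ample divisor with $K_S\cdot H<0$. Fix $r\geq2$ and $c_1$ with $\gcd(r,c_1\cdot H)=1$. Let $\mathrm M(c_2)$ be the moduli space of stable sheaves with invariants $(r,c_1,c_2)$, and let $c_2^{\min}$ be the least value of $c_2$ for which it is non-empty.

**Theorem D.** *If $i\geq1$ and $c_2\geq c_2^{\min}+i^2$, then the $i$th external power of the universal sheaf induces a fully faithful functor*
$$\mathbf D^{\mathrm b}(\operatorname{Hilb}^iS)\hookrightarrow\mathbf D^{\mathrm b}(\mathrm M(c_2)).$$

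Its complement is given by Theorem A. By Theorem B we get $\sum_{p\leq i}h^{p,p}(\mathrm M(c_2))=\chi_{\mathrm{top}}(\operatorname{Hilb}^iS)$. Hence Theorem D lifts the stabilization of Betti numbers studied by Coskun–Woolf [CW] to derived categories. We do not expect the bound on $c_2$ to be optimal. The analogue for $r=i=1$ is due to Krug–Sosna [KS].

**Schofield's conjecture.** The second part of Schofield's conjecture [Hi, page 80] predicts that $\mathcal U$ can be completed to a tilting bundle. The del Pezzo surfaces among quiver moduli are treated in [Pe]. We do not prove the conjecture in general, but (2) gives it in low dimension.

**Corollary E.** *If $X$ is a quiver moduli space as above with $n\leq3$, then $\mathcal U$ is a direct summand of a tilting bundle.*

**Method.** The diagonal of $X$ is a degeneracy locus. This idea is due to Ellingsrud–Strømme [ES] and King–Walter [KW], see also [BF]. Such a locus has a classical family of resolutions, which starts with the Eagon–Northcott and Buchsbaum–Rim complexes. Each member is spliced together from two halves, and we show that these halves are the projection kernels of (2).

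For $i\geq n$ only one half is present, and Theorem A says that $\mathbf D^{\mathrm b}(X)$ embeds into a symmetric power. Embeddings in that direction are the subject of a recent preprint of Krug [Kr]. We have not compared our statements with its text, and we claim no novelty for the case $i\geq n$. The range $i<n$ rests on the vanishing result in Proposition 4.1.

## 2 Moduli spaces

From now on all functors are derived. In a semiorthogonal decomposition $\langle\mathcal B,\mathcal A\rangle$ we have $\operatorname{Hom}^\bullet(\mathcal A,\mathcal B)=0$.

**Standing assumptions.** The proofs of Theorems A and B use only the following.

**Assumption 2.1.** Let $A$ be a finite-dimensional algebra of finite global dimension. Let $X$ be a connected smooth projective variety of dimension $n\geq1$, and let $\mathcal U$ be a bounded complex of coherent left $A\otimes\mathcal O_X$-modules. We assume that its derived fibers $M_x$ satisfy:

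1. $\operatorname{Ext}_A^q(M_x,M_y)=0$ for all $x,y\in X$ and $q\notin\{0,1\}$;
2. $\operatorname{Hom}_A(M_x,M_y)$ is $\mathbf k$ for $x=y$, and zero otherwise;
3. the Kodaira–Spencer map $\mathrm T_xX\to\operatorname{Ext}^1_A(M_x,M_x)$ is an isomorphism for all $x$.

We put $\Gamma_i=A^{\otimes i}\rtimes\mathfrak S_i$, and define $\Phi_i$, $\mathcal A_i$ and $\mathcal B_j$ as before, with
$$\mathcal L=\det\mathbf R\mathcal Hom_A(\mathcal U,M_{x_0}\otimes\mathcal O_X)\tag{4}$$
for a point $x_0\in X$. As the characteristic is zero, $\operatorname{gl.dim}\Gamma_i\leq i\cdot\operatorname{gl.dim}A$. In particular $\Phi_i$ takes values in $\mathcal A_i$. Its right adjoint is
$$\Phi_i^{\mathrm R}(E)=\mathbf R\Gamma(X,(\mathcal U^\vee)^{\otimes i}\otimes E).\tag{5}$$

**Quiver moduli.** Let $Q,\mathbf d,\theta$ be as in the introduction. Set $W_v=\mathbf k^{d_v}$, and
$$\mathrm R=\bigoplus_{a\in Q_1}\operatorname{Hom}(W_{\mathrm s(a)},W_{\mathrm t(a)}),\qquad \mathrm G=\prod_{v\in Q_0}\operatorname{GL}(W_v).$$
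Then $X$ is the quotient of the stable locus $\mathrm R^{\mathrm{st}}$ by the free action of $\mathrm G/\mathbb G_{\mathrm m}$. The bundle $\mathcal U$ descends from $W=\bigoplus_vW_v$ after a twist by a character [Ki].

Assumption 2.1 holds with $A=\mathbf kQ$, because $\mathbf kQ$ is hereditary, the $M_x$ are stable, and $X$ is a fine moduli space. For two representations, $\mathbf R\operatorname{Hom}_A(M,N)$ is the complex
$$\bigoplus_{v\in Q_0}\operatorname{Hom}(M_v,N_v)\to\bigoplus_{a\in Q_1}\operatorname{Hom}(M_{\mathrm s(a)},N_{\mathrm t(a)}).\tag{6}$$
The same holds in families, so (4) agrees with (1).

**Sheaves on rational surfaces.** In the setting of Theorem D, the space $\mathrm M(c_2)$ is projective and has a universal sheaf $\mathcal E$ [HL, §4.6]. For $E,F\in\mathrm M(c_2)$ we have
$$\operatorname{Ext}^2(E,F)=\operatorname{Hom}(F,E\otimes\omega_S)^\vee=0$$
by comparing slopes. So $\mathrm M(c_2)$ is smooth.

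The surface has a tilting bundle $T$ by [HP]. Assumption 2.1 then holds with $A=\operatorname{End}(T)^{\mathrm{op}}$ and $M_x=\mathbf R\operatorname{Hom}(T,\mathcal E_x)$, whenever $\mathrm M(c_2)$ has positive dimension. For connectedness, see Remark 3.3.

The tilting bundle $(T^\vee)^{\boxtimes i}\otimes\mathbf k[\mathfrak S_i]$ and the McKay correspondence [BKR, Ha] give equivalences
$$\mathbf D^{\mathrm b}(\Gamma_i)\simeq\mathbf D^{\mathrm b}_{\mathfrak S_i}(S^i)\simeq\mathbf D^{\mathrm b}(\operatorname{Hilb}^iS).$$
Under the first one $\Phi_i$ becomes
$$N\mapsto p_{X*}(N\otimes\mathcal E^{\boxtimes i})^{\mathfrak S_i},\tag{7}$$
where the external power is formed on $S^i\times X$, relative to $X$.

## 3 Resolutions of the diagonal

In this section and the next we work under Assumption 2.1.

**The diagonal as a degeneracy locus.** On $X\times X$ we consider the mutually dual perfect complexes
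$$\mathcal K=p_1^*\mathcal U^\vee\otimes_Ap_2^*\mathcal U,\qquad\mathcal H=\mathcal K^\vee=\mathbf R\mathcal Hom_A(p_2^*\mathcal U,p_1^*\mathcal U).$$
The fiber of $\mathcal H$ at $(x,y)$ is $\mathbf R\operatorname{Hom}_A(M_y,M_x)$. Evaluation gives a morphism $\operatorname{ev}\colon\mathcal K\to\mathcal O_\Delta$.

The bimodule $A$ has a finite resolution by sums of bimodules $Ae\otimes fA$, with $e,f$ idempotents. Hence
$$\mathcal K\text{ is an iterated extension of shifts of complexes }(e\mathcal U)^\vee\boxtimes f\mathcal U.\tag{8}$$
The next two lemmas are essentially contained in [ES, KW]. We include their proofs for completeness.

**Lemma 3.1.** *The complex $\mathcal K$ is represented by a morphism of vector bundles $\varphi\colon F\to G$, in degrees $-1$ and $0$, with $\operatorname{rk}F-\operatorname{rk}G=n-1$. Moreover:*

1. *$\varphi$ is surjective away from $\Delta$, and $\operatorname{ev}$ identifies its cokernel with $\mathcal O_\Delta$;*
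2. *near a point of $\Delta$, the complex $\mathcal K$ is quasi-isomorphic to $(s_1,\ldots,s_n)\colon\mathcal O^{\oplus n}\to\mathcal O$, where the $s_k$ generate the ideal of $\Delta$;*
3. *the cohomology sheaves of $\Delta^*\mathcal H$ are $\mathcal O_X$ in degree 0 and $\mathrm T_X$ in degree 1.*

*Proof.* The fibers of $\mathcal K$ lie in degrees $-1$ and $0$, and $X\times X$ is projective, so $\varphi$ exists. The ranks follow from $\chi(M_x,M_x)=1-n$. Surjectivity away from $\Delta$ is Assumption 2.1(2).

Near $(x,x)$ we split off an acyclic summand to obtain a complex $(s_1,\ldots,s_n)\colon\mathcal O^{\oplus n}\to\mathcal O$ whose differential vanishes at $(x,x)$. At this point $\operatorname{ev}$ is dual to $\operatorname{id}_{M_x}$. So it induces a surjection $\mathcal O/(s_1,\ldots,s_n)\to\mathcal O_\Delta$, and the $s_k$ vanish on $\Delta$.

Let $\xi$ be a tangent vector to the second factor. The vector $(\partial_\xi s_k)_k\in\operatorname{Ext}^1_A(M_x,M_x)$ is the obstruction to extending $\operatorname{id}_{M_x}$ to first order along $\xi$. Up to sign this is the Kodaira–Spencer class of $\xi$. Thus the $\mathrm ds_k$ are linearly independent, and the $s_k$ cut out $\Delta$. This proves the first two claims.

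By the local description, the cohomology sheaves of $\Delta^*\mathcal H$ are locally free and commute with base change. The identity and the Kodaira–Spencer map then give the third claim. ∎

**Lemma 3.2.** *We have $\operatorname H^q(X,\Omega^p_X)=0$ for $p\neq q$, and $\operatorname H^p(X,\Omega^p_X)$ is spanned by algebraic classes. Moreover,*
$$\det\mathcal H\cong\mathcal L'\boxtimes\mathcal L,\qquad\Delta^*\mathcal H\cong\mathcal O_X\oplus\mathrm T_X[-1]\tag{9}$$
*for some line bundle $\mathcal L'$.*

*Proof.* By Lemma 3.1 and the Thom–Porteous formula, $[\Delta]=c_n(-\mathcal H)$. By (8) this is a rational combination of external products of algebraic classes. Since $[\Delta]$ acts as the identity on Hodge cohomology, the first claim follows.

In particular $\operatorname H^1(X,\mathcal O_X)=0$, so every line bundle on $X\times X$ is an external product. The second factor of $\det\mathcal H$ is found by restricting to $\{x_0\}\times X$. Finally, the obstruction to splitting $\Delta^*\mathcal H$ lies in $\operatorname{Ext}^2(\mathrm T_X,\mathcal O_X)=\operatorname H^2(X,\Omega^1_X)=0$. ∎

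**Remark 3.3.** By an argument going back to Mukai, the same formula shows that $\mathrm M(c_2)$ is connected when its dimension is positive. Let $X$ be a component. For $x\in\mathrm M(c_2)$, the degree on $X$ of $c_n(-\mathbf R\mathcal Hom_A(\mathcal U,M_x\otimes\mathcal O_X))$ depends only on $(r,c_1,c_2)$. It equals 1 if $x\in X$. For $x\notin X$ it would be the $n$th Chern class of a bundle of rank $n-1$, which is zero.

**Spliced complexes.** We recall [Ei, §A2.6 and Theorem A2.10]. Let $\varphi\colon F\to G$ be a morphism of vector bundles of ranks $g+n-1$ and $g$ on a smooth variety. Assume that its maximal minors cut out a subscheme $Z$ of codimension $n$, and let $i+j=n-1$ with $i,j\geq0$. There is a natural complex whose term in degree $-m$ is
$$\begin{cases}\bigwedge^mF\otimes\operatorname{Sym}^{i-m}G&0\leq m\leq i,\\[2pt] \bigwedge^{n-m}F^\vee\otimes\operatorname{Sym}^{m-i-1}G^\vee\otimes\det F\otimes\det G^\vee&i<m\leq n.\end{cases}\tag{10}$$
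It resolves $\operatorname{Sym}^i(\operatorname{coker}\varphi)$ if $i\geq1$, and $\mathcal O_Z$ if $i=0$. The part with $m\leq i$ is the complex $\operatorname{Sym}^i[F\to G]$. The part with $m>i$ is the dual of $\operatorname{Sym}^j[F\to G]$, tensored with $\det F\otimes\det G^\vee[n]$.

Write $\mathcal K_i=\operatorname{Sym}^i\mathcal K$. The $i$th power of evaluation gives a morphism $\operatorname{ev}_i\colon\mathcal K_i\to\mathcal O_\Delta$.

**Proposition 3.4.** *For $i\geq n$ the morphism $\operatorname{ev}_i$ is an isomorphism. For $i,j\geq0$ with $i+j=n-1$ there is a distinguished triangle*
$$\mathcal K_i\xrightarrow{\operatorname{ev}_i}\mathcal O_\Delta\to\mathcal C_j,\qquad\mathcal C_j=\operatorname{Sym}^j\mathcal H\otimes(\mathcal L'\boxtimes\mathcal L)[n].\tag{11}$$

*Proof.* Let $i\geq n$. Away from $\Delta$ we have $\mathcal K\cong V[1]$ for a bundle $V$ of rank $n-1$, so $\mathcal K_i\cong\bigwedge^iV[i]=0$. Near $\Delta$, Lemma 3.1 identifies $\mathcal K_i$ with the Koszul complex of $s_1,\ldots,s_n$. This proves the first claim.

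For $i<n$, Lemma 3.1 shows that (10) is a resolution of $\mathcal O_\Delta$, with augmentation induced by $\operatorname{ev}_i$. The terms with $m\leq i$ form the subcomplex $\mathcal K_i$. The quotient is $\mathcal C_j$, by (9) and the equality $\det\mathcal H=\det F\otimes\det G^\vee$. ∎

We let kernels act from the first factor to the second.

**Lemma 3.5.** *The functor $\Phi_i\Phi_i^{\mathrm R}$ has kernel $\mathcal K_i$, and the counit is induced by $\operatorname{ev}_i$.*

*Proof.* By (5) and the projection formula, the kernel is $p_1^*(\mathcal U^\vee)^{\otimes i}\otimes_{\Gamma_i}p_2^*\mathcal U^{\otimes i}$, and the counit is evaluation. Tensoring over $\Gamma_i$ amounts to tensoring over $A^{\otimes i}$ and taking $\mathfrak S_i$-coinvariants. So the kernel is $(\mathcal K^{\otimes i})_{\mathfrak S_i}=\mathcal K_i$. ∎

## 4 Semiorthogonal decompositions

### 4.1 Proof of the decomposition

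Semiorthogonality in (2) is the same cohomology vanishing for every pair $(i,j)$. We prove it using the triangle (11) for $i=0$.

**Proposition 4.1.** *We have $\operatorname H^\bullet(X,(\mathcal U^\vee)^{\otimes(n-1)}\otimes\mathcal L)=0$.*

*Proof.* Put $m=n-1$ and $\Psi=\Phi_m^{\mathrm R}$. We have to show that $\Psi(\mathcal L)=0$.

Take $(i,j)=(0,m)$ in (11) and restrict to $\{x\}\times X$. This gives a triangle
$$\mathcal O_X\to\mathcal O_x\to\mathbf R\mathcal Hom_{\Gamma_m}(\mathcal U^{\otimes m},M_x^{\otimes m}\otimes\mathcal O_X)\otimes\mathcal L[n].$$
By Lemma 3.2 the first morphism is an isomorphism on cohomology. So the third term has no cohomology.

Dualizing both arguments, we rewrite the third term using right modules as
$$\mathbf R\mathcal Hom_{\Gamma_m}\big((M_x^\vee)^{\otimes m}\otimes\mathcal O_X,(\mathcal U^\vee)^{\otimes m}\otimes\mathcal L\big)[n].$$
Here $(M_x^\vee)^{\otimes m}=\Psi(\mathcal O_x)$ is a perfect complex over $\Gamma_m$, so $\mathbf R\Gamma(X,-)$ can be moved into the second argument. We obtain
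$$\operatorname{Hom}^\bullet_{\Gamma_m}(\Psi(\mathcal O_x),\Psi(\mathcal L))=0\qquad\text{for all }x\in X.\tag{12}$$

The functor $\Psi$ has a left adjoint, and both categories have Serre functors. So it also has a right adjoint $\Xi$. By (12) we have $\operatorname{Hom}^\bullet(\mathcal O_x,\Xi\Psi(\mathcal L))=0$ for all $x$, and hence $\Xi\Psi(\mathcal L)=0$. Therefore
$$\operatorname{Hom}(\Psi(\mathcal L),\Psi(\mathcal L))=\operatorname{Hom}(\mathcal L,\Xi\Psi(\mathcal L))=0,$$
so that $\Psi(\mathcal L)=0$. ∎

*Proof of Theorem A.* Let $i+j=n-1$. By Proposition 4.1 we have $\operatorname{Hom}^\bullet(\mathcal A_i,\mathcal B_j)=0$. By (8) we have
$$\mathcal K_i\in\big\langle(\mathcal U^\vee)^{\otimes i}\boxtimes\mathcal U^{\otimes i}\big\rangle,\qquad\mathcal C_j\in\big\langle(\mathcal U^{\otimes j}\otimes\mathcal L')\boxtimes((\mathcal U^\vee)^{\otimes j}\otimes\mathcal L)\big\rangle.\tag{13}$$
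So (11) and Lemma 3.5 give, for every $E\in\mathbf D^{\mathrm b}(X)$, a triangle
$$\Phi_i\Phi_i^{\mathrm R}(E)\to E\to E'$$
whose first term is in $\mathcal A_i$ and whose last term is in $\mathcal B_j$. This proves (2). If $E\in\mathcal A_i$, then $E'\in\mathcal A_i\cap\mathcal B_j=0$, so the counit is an isomorphism on $\mathcal A_i$.

For $i\geq n$ the counit is an isomorphism on all of $\mathbf D^{\mathrm b}(X)$ by Proposition 3.4. Hence $\mathcal A_i=\mathbf D^{\mathrm b}(X)$.

In both cases the functor $\Phi_i\colon\mathbf D^{\mathrm b}(\Gamma_i)\to\mathcal A_i$ has a fully faithful right adjoint. The cone of the unit $N\to\Phi_i^{\mathrm R}\Phi_i(N)$ then lies in $\ker\Phi_i$. By adjunction $\operatorname{Hom}^\bullet(\ker\Phi_i,\Phi_i^{\mathrm R}(\mathcal A_i))=0$. This gives (3), and with it the description of $\mathcal A_i$ as a quotient. ∎

### 4.2 Hochschild (co)homology of the components

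We use the following results of Kuznetsov [Ku, §4 and Corollary 7.5]. If a semiorthogonal component $\mathcal A$ of $\mathbf D^{\mathrm b}(X)$ has projection kernel $P$, with transpose $P^{\mathsf T}$, then
$$\operatorname{HH}^\bullet(\mathcal A)\cong\operatorname{Hom}^\bullet(P,P),\qquad\operatorname{HH}_\bullet(\mathcal A)\cong\operatorname H^\bullet(X\times X,P\otimes P^{\mathsf T}).$$
Moreover, Hochschild homology is additive in semiorthogonal decompositions.

*Proof of Theorem B.* The projection kernel of $\mathcal A_i$ is $\mathcal K_i$. Let $\mathcal C$ be the cone of $\operatorname{ev}_i$, which is $\mathcal C_{n-1-i}$ or zero. By (13), Proposition 4.1 and the Künneth formula we have $\operatorname{Hom}^\bullet(\mathcal K_i,\mathcal C)=0$. Hence
$$\operatorname{HH}^\bullet(\mathcal A_i)\cong\operatorname{Hom}^\bullet(\mathcal K_i,\mathcal O_\Delta)\cong\operatorname H^\bullet(X,\operatorname{Sym}^i\Delta^*\mathcal H).$$
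By (9) we have
$$\operatorname{Sym}^i\Delta^*\mathcal H\cong\bigoplus_{p\leq i}\bigwedge\nolimits^p\mathrm T_X[-p],\tag{14}$$
which proves the first formula.

The convolution $\mathcal C\circ\mathcal K_i$ induces the zero functor, so it vanishes, and $\mathcal K_i\circ\mathcal K_i\cong\mathcal K_i$. By base change,
$$\operatorname H^\bullet(X\times X,\mathcal K_i\otimes\mathcal K_i^{\mathsf T})\cong\operatorname H^\bullet(X,\Delta^*(\mathcal K_i\circ\mathcal K_i))\cong\operatorname H^\bullet(X,\Delta^*\mathcal K_i).$$
The complex $\Delta^*\mathcal K_i$ is dual to (14), so it is $\bigoplus_{p\leq i}\Omega_X^p[p]$. Lemma 3.2 now gives the second formula. ∎

For quiver moduli the subcategories $\mathcal A_i$ can be combined into a single finer decomposition.

**Corollary 4.2.** *Let $X$ be a quiver moduli space, and let $v$ be a vertex with $r=d_v>0$. Then $\mathbf D^{\mathrm b}(X)$ has a semiorthogonal decomposition with non-zero components $\mathcal P_0,\ldots,\mathcal P_{\lfloor n/r\rfloor}$, such that*
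$$\dim\operatorname{HH}_0(\mathcal P_k)=\sum_{n-(k+1)r<p\leq n-kr}h^{p,p}(X).$$

*Proof.* As $\det\mathcal U_v$ is a summand of $\mathcal U^{\otimes r}$, we have a chain of admissible subcategories
$$\mathbf D^{\mathrm b}(X)=\mathcal A_n\supset\mathcal A_{n-r}\otimes\det\mathcal U_v\supset\mathcal A_{n-2r}\otimes(\det\mathcal U_v)^2\supset\cdots,$$
where $\mathcal A_i=0$ for $i<0$. Take the successive orthogonals, and apply Theorem B and additivity. ∎

## 5 Admissible embeddings

### 5.1 Symmetric powers of the path algebra

We return to quiver moduli. The decomposition (3) lets us pass from vanishing in low degrees to vanishing in all degrees.

**Proposition 5.1.** *If $1\leq i\leq\max(1,c-1)$, then $\operatorname{Ext}_X^{\geq1}(\mathcal U^{\otimes i},\mathcal U^{\otimes i})=0$.*

*Proof.* Consider $B=\Phi_i^{\mathrm R}\Phi_i(\Gamma_i)\in\mathbf D^{\mathrm b}(\Gamma_i)$. Its cohomology is
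$$\operatorname H^q(B)=\operatorname{Ext}^q_X(\mathcal U^{\otimes i},\mathcal U^{\otimes i})=\big(\operatorname H^q(\mathrm R^{\mathrm{st}},\mathcal O)\otimes\operatorname{End}(W^{\otimes i})\big)^{\mathrm G}.\tag{15}$$
The local cohomology of $\mathcal O_{\mathrm R}$ along the unstable locus vanishes in degrees below $c$. So (15) vanishes for $0<q<c-1$. It follows that $B'=\tau_{\geq1}B$ is concentrated in degrees $\geq i$.

The algebra $\Gamma_i$ has global dimension at most $i$. So $\operatorname H^0(B)[1]$ is represented by a complex of injectives in degrees $\leq i-1$, and $\operatorname{Hom}(B',\operatorname H^0(B)[1])=0$. The truncation triangle therefore splits:
$$B\cong\operatorname H^0(B)\oplus B'.$$
Being a summand of $B$, the object $B'$ is right orthogonal to $\ker\Phi_i$. By Theorem A the cone of the unit $\Gamma_i\to B$ lies in $\ker\Phi_i$. Hence
$$\operatorname{Hom}(B,B')=\operatorname{Hom}(\Gamma_i,B')=\operatorname H^0(B')=0,$$
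and $B'=0$. ∎

The degree zero part is computed by classical invariant theory.

**Lemma 5.2.** *If $c\geq2$ and $i\leq d_v$ for all $v$, then $\Gamma_i\to\operatorname{End}_X(\mathcal U^{\otimes i})$ is an isomorphism.*

*Proof.* As $c\geq2$, the target is $(\mathbf k[\mathrm R]\otimes\operatorname{End}(W^{\otimes i}))^{\mathrm G}$. Fix vertices $v_1,\ldots,v_i$ and $w_1,\ldots,w_i$, and a multidegree $(m_a)_{a\in Q_1}$. The corresponding summand is the space of $\prod_a\mathfrak S_{m_a}$-coinvariants of
$$\Big(\bigotimes_{k=1}^i\operatorname{Hom}(W_{v_k},W_{w_k})\otimes\bigotimes_{a\in Q_1}\big(\operatorname{Hom}(W_{\mathrm s(a)},W_{\mathrm t(a)})^\vee\big)^{\otimes m_a}\Big)^{\mathrm G}.$$
By Schur–Weyl duality these invariants are spanned by complete contractions. The contractions are linearly independent if each $W_v$ occurs as a tensor factor at most $d_v$ times.

A contraction arranges $m_a$ labelled copies of each arrow $a$ into oriented cycles and $i$ paths. The paths join the $v_k$ to a permutation of the $w_k$. Since $Q$ is acyclic there are no cycles, and each path visits a vertex at most once. So if a contraction exists, then $W_v$ occurs at most $i\leq d_v$ times, and the contractions form a basis.

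Taking coinvariants forgets the labels. We obtain a basis indexed by a permutation and an $i$-tuple of paths, and this is the image of the standard basis of $\Gamma_i$. ∎

*Proof of Theorem C.* Let $i<c$. The first assertion of (1) is Proposition 5.1. By (6), the complex $\operatorname{Sym}^i\Delta^*\mathcal H$ is represented in degrees $0,\ldots,i$ by summands of sums of copies of $\mathcal End(\mathcal U^{\otimes i})$. These have no higher cohomology, so the hypercohomology vanishes above degree $i$. By (14) the complex has $\bigwedge^i\mathrm T_X[-i]$ as a summand, which proves (1).

If moreover $i\leq d_v$ for all $v$, then Proposition 5.1 and Lemma 5.2 show that $\Gamma_i\to\mathbf R\operatorname{Hom}_X(\mathcal U^{\otimes i},\mathcal U^{\otimes i})$ is a quasi-isomorphism. Hence $\Phi_i$ is fully faithful.

Conversely, assume that $\Phi_i$ is fully faithful. The bundle $\bigwedge^i\mathcal U_v$ is the image of a non-zero projective module, so $i\leq d_v$ for all $v$.

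To bound $c$ we use equivariant Chow groups with rational coefficients. The ring $\operatorname{CH}^\bullet_{\mathrm G}(\mathrm R)$ is the polynomial ring on the Chern classes of the $W_v$. As $i\leq d_v$, its dimension in degree $i$ is the number of $Q_0$-tuples of partitions of total size $i$. This is also the number of simple $\Gamma_i$-modules. Using Theorem B, Lemma 3.2 and $[\mathrm R^{\mathrm{st}}/\mathrm G]\cong X\times\mathrm B\mathbb G_{\mathrm m}$, we get
$$\dim\operatorname{CH}^i_{\mathrm G}(\mathrm R)\leq\dim\operatorname{HH}_0(\Gamma_i)=\sum_{p\leq i}h^{p,p}(X)\leq\dim\operatorname{CH}^i_{\mathrm G}(\mathrm R^{\mathrm{st}}).$$
So the surjection $\operatorname{CH}^i_{\mathrm G}(\mathrm R)\to\operatorname{CH}^i_{\mathrm G}(\mathrm R^{\mathrm{st}})$ is injective.

Let $Z$ be a component of the unstable locus of codimension $c$. Since $Q$ is acyclic, some one-parameter subgroup of $\mathrm G$ acts on $\mathrm R$ with positive weights. The weighted degree of $Z$ is positive, so $[Z]\neq0$ in $\operatorname{CH}^c_{\mathrm G}(\mathrm R)$. If $c\leq i$, then the product of $[Z]$ with a non-zero class of degree $i-c$ contradicts injectivity. This proves (2).

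Finally, (3) follows from Theorem B and the vanishing in (1), applied in all degrees $p\leq i$. ∎

**Example 5.3.** Take the 3-Kronecker quiver with $\mathbf d=(3,4)$, so that $n=12$ and $c=4$. Then $\Phi_i$ is fully faithful exactly for $i\leq3$, and for instance
$$\mathbf D^{\mathrm b}(X)=\langle\mathcal B_8,\mathbf D^{\mathrm b}(\Gamma_3)\rangle.$$
The even Betti numbers of $X$ start with $1,1,3,5,8$ [Pe, §2], and their partial sums are $1,2,5,10,18$. The numbers of simple $\Gamma_i$-modules for $i=0,\ldots,4$ are $1,2,5,10,20$. The two missing classes for $i=4$ come from $\bigwedge^4\mathcal U_1=0$ and from the unstable locus.

### 5.2 Hilbert schemes of points

By Theorem A, the functor $\Phi_i$ is fully faithful as soon as its kernel is zero. For sheaves we check this on families of elementary modifications.

*Proof of Theorem D.* The space $\mathrm M(c_2)$ is non-empty, because subsheaves of finite colength of stable sheaves are stable. Its dimension is at least $2r(c_2-c_2^{\min})>0$. So Theorem A applies.

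Let $N\in\mathbf D^{\mathrm b}_{\mathfrak S_i}(S^i)$ lie in the kernel of (7), and let $z\in S^i$. We will show that the derived fiber $N|_z$ is zero. Let $y_1,\ldots,y_\ell$ be the distinct coordinates of $z$, and let $\mu=(\mu_1,\ldots,\mu_\ell)$ be their multiplicities.

Choose $F_0\in\mathrm M(c_2^{\min})$. It is locally free, as otherwise its double dual would be stable with smaller $c_2$. Choose a subsheaf $F\subset F_0$ of finite colength which near $y_s$ has the form
$$\mathfrak m_{y_s}^{\mu_s-1}\oplus\mathfrak m_{y_s}^{\mu_s-1}\oplus\mathcal O_S^{\oplus(r-2)}.$$
These conditions contribute $\sum_s\mu_s(\mu_s-1)\leq i^2-i$ to the colength. By modifying at other points we can thus arrange that $c_2(F)=c_2-i$. The ordinary fiber $V_s=F/\mathfrak m_{y_s}F$ has dimension at least $2\mu_s$.

Let $Y_s$ be the Grassmannian of $\mu_s$-dimensional quotients of $V_s$, with universal quotient $\mathcal Q_s$, and put $Y=\prod_sY_s$. The kernel $\mathcal F$ of the surjection
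$$F\boxtimes\mathcal O_Y\to\bigoplus_s\mathcal O_{y_s}\boxtimes\mathcal Q_s\tag{16}$$
is a flat family of sheaves in $\mathrm M(c_2)$. By base change, all derived fibers of
$$N(\mathcal F)=p_{Y*}(N\otimes\mathcal F^{\boxtimes i})^{\mathfrak S_i}$$
vanish. Hence $N(\mathcal F)=0$.

Replacing $\mathcal F$ by the two-term complex (16) gives a finite filtration of $N(\mathcal F)$. Its factors are
$$\Big(C_a\otimes\bigotimes_s\mathcal Q_s^{\otimes a_s}\Big)^{\mathfrak S_a},\qquad a\in\mathbb N^\ell,\quad|a|\leq i,\tag{17}$$
where $\mathfrak S_a=\prod_s\mathfrak S_{a_s}$ and
$$C_a=\mathbf R\Gamma\Big(S^i,N\otimes\big(F^{\boxtimes(i-|a|)}\boxtimes\mathcal O_{y_1}[-1]^{\boxtimes a_1}\boxtimes\cdots\boxtimes\mathcal O_{y_\ell}[-1]^{\boxtimes a_\ell}\big)\Big)^{\mathfrak S_{i-|a|}}.$$
So (17) is a sum of shifts of products of Schur functors $\bigotimes_s\Sigma^{\nu_s}\mathcal Q_s$ with $|\nu_s|=a_s$. Up to a shift and a sign character we have $C_\mu=N|_z$.

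Fix a partition $\lambda_s$ of $\mu_s$ for every $s$. By Kapranov [Ka], the bundles $\Sigma^\nu\mathcal Q_s$, where $\nu$ has at most $\mu_s$ rows and at most $\dim V_s-\mu_s$ columns, form a full exceptional collection on $Y_s$. This includes all $\nu$ with $|\nu|\leq\mu_s$. The dual collection thus provides an object $D_s$ such that
$$\mathbf R\Gamma(Y_s,\Sigma^\nu\mathcal Q_s\otimes D_s)=\begin{cases}\mathbf k&\nu=\lambda_s,\\0&\nu\neq\lambda_s\text{ and }|\nu|\leq\mu_s.\end{cases}$$

We apply $\mathbf R\Gamma(Y,-\otimes(D_1\boxtimes\cdots\boxtimes D_\ell))$ to the filtration. If $a\neq\mu$, then $a_s<\mu_s$ for some $s$, because $|a|\leq i=|\mu|$. So the factor (17) is sent to zero. The factor with $a=\mu$ is sent to the multiplicity space of the irreducible representation $(\lambda_s)_s$ in $C_\mu$.

As $N(\mathcal F)=0$, this multiplicity space vanishes. The $\lambda_s$ were arbitrary, so $N|_z=0$. Hence $N=0$, and Theorem A shows that $\Phi_i$ is fully faithful. ∎

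### 5.3 Tilting bundles from the decomposition

We glue the two components of (2) using universal extensions, in the spirit of Hille–Perling [HP]. The triangle (11) will ensure that the result is a vector bundle.

*Proof of Corollary E.* By Proposition 5.1 the bundle $\mathcal U$ has no higher self-extensions. If $n=1$ it generates by Theorem A, and we are done.

Otherwise put $j=n-2\in\{0,1\}$ and $\mathcal V=(\mathcal U^\vee)^{\otimes j}\otimes\mathcal L$. By Lemma 3.2 and Proposition 5.1, the bundle $\mathcal V$ has no higher self-extensions either. By Theorem A we have $\operatorname{Hom}^\bullet(\mathcal U,\mathcal V)=0$, and $\mathcal U\oplus\mathcal V$ generates.

Start with $E=\mathcal V$. Suppose that $q\geq1$ is maximal with $\operatorname{Hom}(E,\mathcal U[q])\neq0$. We replace $E$ by the fiber of the morphism $E\to\mathcal U[q]^{\oplus m}$ given by a basis of this space. By the long exact sequence, the new object has no morphisms to $\mathcal U[q']$ for $q'\geq q$.

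After finitely many steps we have $\operatorname{Hom}^{\geq1}(E,\mathcal U)=0$. Throughout, $\operatorname{Hom}^\bullet(E,\mathcal V)=\operatorname{Hom}^\bullet(\mathcal V,\mathcal V)$. The object $T=\mathcal U\oplus E$ still generates.

Let $\mathcal S$ be the smallest class of objects containing $\mathcal U$ and $\mathcal V$ which is closed under extensions, summands and $[1]$. By construction $T\in\mathcal S$, and $\operatorname{Hom}^{\geq1}(T,P)=0$ for all $P\in\mathcal S$. In particular $\operatorname{Hom}^{\geq1}(T,T)=0$.

Now restrict (11), for $i=1$, to $\{x\}\times X$, and use (6). The first term is a complex in degrees $-1$ and $0$, made of summands of sums of copies of $\mathcal U$. The last term is a complex in degrees $-n,\ldots,-2$, made of summands of sums of copies of $\mathcal V$. Hence $\mathcal O_x\in\mathcal S$, and $\operatorname{Hom}^{\geq1}(T,\mathcal O_x)=0$.

Since $T\in\mathcal S$, its cohomology sheaves lie in degrees $\leq0$, so also $\operatorname{Hom}^{<0}(T,\mathcal O_x)=0$. Thus all derived fibers of $T$ lie in degree zero, and $T$ is a tilting bundle. ∎
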